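# Covering moves for contact three-manifolds

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that two local moves, together with transverse isotopy and the addition of trivial sheets, relate any two transverse links that represent the same contact three-manifold as a simple branched covering of the standard sphere. From degree four on, one extra sheet is enough. This solves the contact version of Montesinos's problem on covering moves.

## 1. Introduction

Giroux proved in [14] that every closed contact three-manifold is a simple 3-fold covering of the standard contact $S^3$ branched over a transverse link. Contact manifolds can thus be described by transverse links labelled by transpositions, and one would like to know when two such links describe the same one.

Without contact structures, the search for local moves between such descriptions goes back to Montesinos [20]. Piergallini [22] showed that two moves suffice for 3-fold coverings after the addition of a fourth sheet. Apostolakis [1] did the same for 4-fold coverings, and Bobtcheva and Piergallini [6] treated all degrees. These theorems allow arbitrary isotopies of the branch link, which change the contact structure. Transverse covering moves have been used as a tool (see [9, 10]), but to our knowledge no complete set was known. The analogous problem for contact surgery diagrams was recently solved by Kegel, Stenhede and Vértesi [16].

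We start from the idea of Apostolakis, Piergallini and Zuddas [2]. They represent Lefschetz fibrations and open books by labelled braided surfaces and braids, so that Hopf stabilization becomes braid stabilization, while covering moves become braids that lift to the identity. In this way they deduce moves on fibrations from known covering moves. We use the same dictionary in the opposite direction.

The moves are defined in Section 5. Move $C$ inserts three half-twists between strands labelled $(i\,j)$ and $(j\,k)$. Move $N$ inserts two half-twists between strands labelled $(i\,j)$ and $(k\,l)$. Stabilization adds a trivial sheet. Our main result is the following.

THEOREM A. *Let $L$ and $L'$ be labelled transverse links of degree at most $d$, where $d\geq4$. They represent contactomorphic manifolds if and only if, once stabilized to degree $d+1$, they are related by transverse isotopy and the moves $C$ and $N$.*

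By the Giroux correspondence, the essential case is that of two labelled braids with the same open book. These have to be related without any negative stabilization, which is achieved by the next theorem. Here $x$ is the monodromy of a simple covering $F_x$ of the disc, $K_x$ is the group of braids that lift to the identity, and $R_y$ is the group generated by the moves for the covering $y$.

THEOREM B. *Suppose that $x$ has degree $d\geq 4$, and that $F_x$ has connected boundary and genus $g>d$. Let $y$ be obtained from $x$ by appending three branch points labelled $(0\,1)$, where $0$ is a new sheet. Then $K_x\subset R_y$.*

For 3-fold coverings, the kernel $K_x$ was studied by Birman and Wajnryb [5]. Our proof of Theorem B has three steps. First, the Riemann–Roch theorem gives $K_x=R_x$ when the degree is large compared with the page. This settles all the small braid identities we need. Second, the extra sheet makes $K_x$ central modulo the moves, by an argument modelled on the proof that $K_2$ of a ring is central [19]. Third, Dehn twists have preferred lifts to the resulting central extension, much as in [13], and these satisfy the relations of the mapping class group.

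Section 2 collects the facts we need on labelled braids. Sections 3 and 4 prove Theorem B. Section 5 introduces the transverse moves, and Section 6 proves Theorem A.

## 2. Labelled braids

Let $D$ be a disc with a base point $*\in\partial D$ and $n$ marked interior points. A *labelling* of degree $d$ is a sequence $x=(\tau_1,\dots,\tau_n)$ of transpositions in $\Sigma_d$, read as the monodromies of a Hurwitz system. It determines a simple covering $q_x\colon F_x\to D$ with numbered sheets over $*$. We call $x$ *connected* if $F_x$ is. The cycles of $\omega_x=\tau_1\cdots\tau_n$ correspond to the components of $\partial F_x$, and their lengths are the *boundary degrees*. Every permutation equals $\omega_x$ for a connected $x$ of any length $n\geq 2d-2$ of the right parity.

The braid group $\mathcal B_n$ acts on labellings by changing the Hurwitz system. Labellings in the same orbit are *equivalent*. The stabilizer $L_x$ is the group of *liftable* braids. Lifting defines a homomorphism
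$$\lambda\colon L_x\to\mathcal M(F_x)$$
to the mapping class group relative to the boundary, and $K_x$ is its kernel. We write $t_c$ for the right-handed Dehn twist along $c$.

Let $s$ be an interval joining two marked points, and $h_s$ the positive half-twist around it. Compare the labels of the two end points along $s$.

- If they coincide, we call $s$ a *Dehn interval* and $h_s$ a *Dehn half-twist*. Then $\lambda(h_s)=t_{c(s)}$, where $c(s)$ is the closed component of $q_x^{-1}(s)$.
- If they share exactly one index, the least liftable power of $h_s$ is $h_s^3$.
- If they are disjoint, the least liftable power is $h_s^2$.

In the last two cases the power lies in $K_x$, since the preimage of a neighbourhood of $s$ consists of discs. All such cubes and squares generate a normal subgroup $R_x$ of $L_x$. If $z$ is the labelling induced on a subdisc, then $L_z\subset L_x$, $K_z\subset K_x$ and $R_z\subset R_x$.

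The following proposition gathers three known results.

PROPOSITION 1. *Let $x$ be a connected labelling of degree $d$.*

(a) *Any connected labelling with the same degree, length and product is equivalent to $x$* [17].

(b) *If $d\geq3$ and $\partial F_x$ has at most two components, then $\lambda$ is surjective* [21].

(c) *The group $L_x$ is generated by liftable powers of half-twists* [25].

We will also move pairs of points. Consider a labelling $(w,\tau,\tau)$, and a loop $\gamma$ based at $*$ in the complement of the points of $w$. Let $u(\gamma)$ be the braid in which the last two points travel together along $\gamma$ without rotating. Then $u$ is a homomorphism, $u(\gamma)$ commutes with the half-twist of the pair, and
$$\beta\, u(\gamma)\,\beta^{-1}=u(\beta\gamma)$$
for any braid $\beta$ on the points of $w$. The pair has trivial total monodromy. Hence $u(\gamma)$ leaves $w$ unchanged and conjugates $\tau$ by the monodromy of $\gamma$.

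## 3. Coverings of large degree

The description of Hurwitz spaces used here is classical. The same range of degrees appears in Bianchi's work [4].

PROPOSITION 2. *Let $x$ be a connected labelling of degree $d$. Suppose that $F_x$ has genus $g$ and $b$ boundary components, and is not a disc. If $d\geq2g+b-1$, then $\lambda$ induces an isomorphism $L_x/R_x\cong\mathcal M(F_x)$.*

*Proof.* Let $d_1,\dots,d_b$ be the boundary degrees. Let $\mathcal N$ be the moduli space of compact Riemann surfaces $X$ of genus $g$ with distinct points $p_1,\dots,p_b$ and a non-zero tangent vector $v_j$ at each $p_j$. These objects have no automorphisms. So $\mathcal N$ is a connected complex manifold of dimension $3g-3+2b$ carrying a universal curve, and $\pi_1(\mathcal N)=\mathcal M(F_x)$.

Let $\mathcal H$ be the space of such objects together with a meromorphic function $f$, holomorphic away from the $p_j$, whose leading term at $p_j$ is $\zeta^{-d_j}$. Here $\zeta$ is a local coordinate with $d\zeta(v_j)=1$. The divisor $\sum(d_j-1)p_j$ has degree $d-b\geq2g-1$, so it is non-special. By Riemann–Roch, $\mathcal H\to\mathcal N$ is a bundle of affine spaces of dimension $d-b-g+1$. Thus $\mathcal H$ is a connected complex manifold with fundamental group $\mathcal M(F_x)$. Its dimension $2g+b+d-2$ equals $n$ by Riemann–Hurwitz.

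The finite critical values of $f$, counted with multiplicity, define a holomorphic map $\mathcal H\to\operatorname{Sym}^n\mathbb C$. Its fibres are finite by the Riemann existence theorem. Therefore the locus $Z$ where these values are not distinct is a hypersurface, and the locus $Z'$ where at most $n-2$ of them are distinct has codimension at least two.

The vectors $v_j$ number the sheets of $f$ over the large positive real numbers. This identifies $\mathcal H-Z$ with the covering of the configuration space whose fibre consists of the connected labellings with product $\omega_x$. Hence $\pi_1(\mathcal H-Z)=L_x$, and the homomorphism to $\pi_1(\mathcal H)$ is $\lambda$.

It follows that $\lambda$ is onto, and that $K_x$ is normally generated by small loops around $Z$ at points $f_0\in Z-Z'$. Along such a loop two critical values stay in a small disc, and the others are almost stationary. So the loop is a liftable power of the half-twist around an interval in that disc. The monodromy along the boundary of the disc is that of $f_0$ around a critical value, which is non-trivial. The two labels are then distinct, and the loop lies in $R_x$. □

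We will apply this proposition to subdiscs over which the covering has only one component of degree greater than one.

## 4. The kernel of the lifting homomorphism

In this section $x$ and $y$ are as in Theorem B, $F=F_x$, and $\equiv$ denotes congruence modulo $R_y$ in $L_y$.

We have $n=2g+d-1\geq 2d+4$. So, by Proposition 1(a), $x$ is equivalent to some $(w,z)$ with $w$ connected, for any given $z$ of length at most six. In particular, we may assume that $x$ ends with $(1\,2),(1\,2),(1\,2)$. Let $h_0$ be the half-twist exchanging the last two points of $x$, and $h_1$ the preceding standard half-twist. They lift to twists along curves $c_0$ and $c_1$ meeting once.

LEMMA 3. *Every Dehn half-twist in $L_x$ is conjugate to $h_0$ in $L_x$. Hence $L_x$ is generated by $R_x$ and the conjugates of $h_0$.*

*Proof.* Given a Dehn interval, choose a Hurwitz system for which it is the last standard interval. The labelling becomes $(w,\tau,\tau)$. The product of $w$ is the $d$-cycle $\omega_x$, so $w$ is connected and generates $\Sigma_d$. Moving the pair changes $\tau$ into $(1\,2)$. By Proposition 1(a), a braid on the remaining points then changes the labelling into $x$. Both operations preserve the last interval, and two Hurwitz systems with the same labelling differ by a liftable braid. This proves the first claim. The second follows from Proposition 1(c). □

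LEMMA 4. *We have $k\beta\equiv\beta k$ for all $k\in K_x$ and $\beta\in L_x$.*

*Proof.* Let $m$ exchange the first two new points of $y$, and let $h'$ exchange the last two. These Dehn half-twists commute with $L_x$. Let $u(\gamma)$ move the first two new points along a loop $\gamma$ in the complement of the set $A$ of branch points of $x$. This braid is liftable when $\gamma$ belongs to
$$\Pi=\pi_1(F-q_x^{-1}(A),*_1),$$
where $*_1$ is the point over $*$ in sheet 1.

*Step 1. If $\gamma\in\Pi$ is trivial in $\pi_1(F)$, then $u(\gamma)\equiv m^r$ for some $r$.*

It is enough to consider a loop that follows a path to a point of $q_x^{-1}(A)$, encircles it, and returns. Then $u(\gamma)$ is conjugate, by a motion of the pair, to a braid $v$ supported in a small disc containing the pair and one point of $A$. The conjugation preserves the half-twist of the pair.

If the encircled point is unramified, the labels in the disc are $(j\,l),(0\,i),(0\,i)$ with $i\neq j,l$. Then $v$ is a product of two squares of half-twists between disjoint labels. If it is ramified, the labels are $(i\,j),(0\,i),(0\,i)$. The corresponding 3-fold covering is an annulus, whose mapping class group is generated by the lift of the half-twist of the pair. So Proposition 2 gives the claim.

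*Step 2. Every $k\in K_x$ commutes with $u(\Pi)$ modulo $R_y$.*

For $\gamma\in\Pi$, the loops $k\gamma$ and $\gamma$ are homotopic in $F$, because $\lambda(k)=1$. By Step 1,
$$k\,u(\gamma)\,k^{-1}u(\gamma)^{-1}=u\big((k\gamma)\gamma^{-1}\big)\equiv m^r.$$
The left side lifts to the identity of $F_y$. On the other hand, $\lambda(m)$ is a twist along a non-separating curve of $F_y$, so it has infinite order. Hence $r=0$.

*Step 3. Modulo $R_y$, the braid $h_0$ is a word in $m$, $h'$ and $u(\Pi)$.*

Consider the last five points of $y$, labelled $(1\,2),(1\,2),(0\,1),(0\,1),(0\,1)$. They define a 3-fold covering of genus one with two boundary components, so Proposition 2 applies.

Let $\Delta$ be the full twist on the first four of them. Then $\Delta=u(\gamma)h_0^2m^2$, where $\gamma\in\Pi$ is a loop around the two points labelled $(1\,2)$. The disc containing the four points is covered by a pair of pants. Its boundary curves in sheets 2 and 0 are parallel to $c_0$ and to the curve of $\lambda(m)$, respectively. Call $e$ its boundary curve in sheet 1. Since $\Delta$ lifts to the product of the three boundary twists, the braid $v=u(\gamma)m$ satisfies
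$$\lambda(v)=t_e\,t_{c_0}^{-1}.$$

The curve of the twist $a=\lambda(h')$ misses $c_0$ and meets $e$ once. Therefore $\lambda(v)\,a\,\lambda(v)^{-1}=t_e\,a\,t_e^{-1}=a^{-1}t_e\,a$. Solving for $t_e$, and then for $t_{c_0}=\lambda(v)^{-1}t_e$, we obtain from Proposition 2
$$h_0\equiv v^{-1}h'\,v\,h'\,v^{-1}h'^{-1}.$$

By Steps 2 and 3, all of $K_x$ commutes with $h_0$ modulo $R_y$. As $K_x$ is normal in $L_x$, the same holds for every conjugate of $h_0$. Lemma 3 completes the proof. □

Let $G$ be the image of $L_x$ in $L_y/R_y$, and denote by $\bar\beta\in G$ the class of $\beta\in L_x$.

LEMMA 5. *There are elements $\sigma_c\in G$, indexed by the isotopy classes of non-separating curves in $F$, such that*
$$\bar\beta\,\sigma_c\,\bar\beta^{-1}=\sigma_{\lambda(\beta)(c)}\qquad\text{and}\qquad\sigma_{c(s)}=\bar h_s$$
*for every $\beta\in L_x$ and every Dehn interval $s$. Each $\sigma_c$ is the class of a braid lifting to $t_c$.*

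*Proof.* By Proposition 1(b), we can choose $\beta$ with $\lambda(\beta)(c_0)=c$. Put $\sigma_c=\bar\beta\bar h_0\bar\beta^{-1}$. All the claims follow, using Lemma 3, once this is shown to be independent of $\beta$.

So let $S\subset\mathcal M(F)$ be the stabilizer of $c_0$, and suppose that $\lambda(\beta)\in S$. Then $[\beta,h_0]\in K_x$. By Lemma 4, the rule $\lambda(\beta)\mapsto[\bar\beta,\bar h_0]$ is a well defined homomorphism from $S$ to the centre of $G$. We show that it is trivial.

The subgroup of $S$ preserving the orientation of $c_0$ is a quotient of the mapping class group of $F$ cut along $c_0$. That surface has genus at least three, so its mapping class group is perfect [18]. The other coset contains the lift of $(h_0h_1)^3$, a braid that commutes with $h_0$. □

*Proof of Theorem B.* We use Wajnryb's presentation of $\mathcal M(F)$ (see [24] and [12, Theorem 5.3]). Its generators are twists along non-separating curves, and its relations are:

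1. the commutation and braid relations;
2. a relation $(t_{a_1}t_{a_2}t_{a_3})^4=t_{e_1}t_{e_2}$ in a two-holed torus with boundary $e_1\cup e_2$;
3. a lantern relation in a four-holed sphere.

Both subsurfaces have connected complement. The twists in (2) and (3) that are not generators are written as conjugates of generators.

We claim that $t_c\mapsto\sigma_c$ respects these relations. Lemma 5 gives $\sigma_a\sigma_c\sigma_a^{-1}=\sigma_{t_a(c)}$. This implies (1), and shows that each conjugate in (2) and (3) is sent to the element $\sigma_c$ of its curve.

For (2) and (3), consider the labellings
$$z_2=\big((1\,2),(1\,2),(1\,2),(3\,4),(2\,3),(2\,3)\big),$$
$$z_3=\big((1\,2),(1\,2),(2\,3),(2\,3),(3\,4),(3\,4)\big).$$
On four sheets they define a two-holed torus and a four-holed sphere, and both satisfy the hypothesis of Proposition 2. Since $x$ is equivalent to $(w,z_i)$ with $w$ connected, each occurs over a subdisc of $D$, as a subsurface of $F$ with connected complement. By the classification of surfaces and Proposition 1(b), we can choose the subdisc so that this is the subsurface supporting relation $(i)$.

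Every curve in the relation is then $c(s)$ for a Dehn interval $s$ in the subdisc. Indeed, $\lambda$ is onto for $z_i$, so it suffices to find one such curve in each relevant orbit. For $z_2$, a pair of points labelled $(1\,2)$ gives a non-separating curve, and the last pair gives a boundary-parallel one. The other boundary curve comes from the equivalent labelling with $(1\,2)$ and $(3\,4)$ interchanged. For $z_3$, any tree on $\{1,2,3,4\}$ with each edge listed twice consecutively gives an equivalent labelling. These pairs realize all seven partitions of the boundary components.

Thus the relator, evaluated on the elements $\sigma_c$, is the class of a braid in $K_{z_i}$. This is trivial in $G$ by Proposition 2.

We obtain a homomorphism $\psi\colon\mathcal M(F)\to G$. By Lemma 5, $\psi(t_c)=\sigma_c$ for every non-separating $c$. Hence $\psi(\lambda(\beta))=\bar\beta$ when $\beta$ is a Dehn half-twist. The same is clear for $\beta\in R_x$, so by Lemma 3 it holds on all of $L_x$. In particular, $\bar k=1$ for every $k\in K_x$. □

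## 5. The transverse moves

Contact structures are positive and cooriented, and manifolds are closed and connected. The complement of the braid axis in the standard $S^3$ is $\mathbb C\times\mathbb R/2\pi\mathbb Z$, with contact form $dt+r^2d\theta$.

A *labelled transverse link* of degree $d$ is a positively transverse link with a transitive representation of its group in $\Sigma_d$ sending meridians to transpositions. It is considered up to renumbering the sheets. On the associated covering, the pull-back of the contact form degenerates along the ramification locus. A standard small perturbation there makes it contact [15]. The resulting contact manifold, which the link *represents*, depends only on the transverse isotopy class.

*Moves $C$ and $N$.* In the box $Q=\{r\leq1,\ 0\leq t\leq1\}$, let $T_k$ be the tangle with strands $t\mapsto\pm\frac12e^{i\pi k\chi(t)}$. Here $\chi$ is non-decreasing from 0 to 1 and is constant near the ends. This tangle is transverse for $k\geq0$.

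Suppose that a contact embedded copy of $Q$ meets the link in $T_0$. Move $C$ replaces $T_0$ by $T_3$ when the two labels share exactly one index. Move $N$ replaces it by $T_2$ when they are disjoint. The inverse moves are also allowed.

*Stabilization.* We add a small standard transverse unknot, of self-linking number $-1$, in a Darboux ball disjoint from the link. It is labelled $(0\,i)$, where $0$ is a new sheet. The ball can be carried along any path in the link complement. So the result does not depend on its position or on $i$, up to transverse isotopy.

A *labelled braid* is a pair $(x,\beta)$ with $x$ connected and $\beta\in L_x$. Its closure becomes transverse when scaled towards $r=0$, and braid isotopies then become transverse isotopies. Every transverse link is transversely isotopic to a closed braid [3]. The contact manifold represented by $(x,\beta)$ is supported by the open book $(F_x,\lambda(\beta))$ (see [10, 14]). Stabilization gives $((x,(0\,i)),\beta)$, which has the same open book.

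PROPOSITION 6. *Stabilization and the moves $C$ and $N$ preserve the represented contact manifold. If $\beta,\beta'\in L_x$ and $\beta^{-1}\beta'\in R_x$, then the closures of $(x,\beta)$ and $(x,\beta')$ are related by transverse isotopy and these two moves.*

*Proof.* The case of stabilization has just been seen. Before and after a move, the preimage of $Q$ consists of balls. They are tight, because they embed in the coverings branched over the closures of $T_0$ and $T_k$, whose components have open books with disc pages. The two contact structures agree near the boundary of the balls, so they are contactomorphic relative to it by Eliashberg's theorem [11].

For the second claim, it suffices to insert one generator of $R_x$. By a braid isotopy, make its interval the segment $[-\frac12,\frac12]$, with all the other strands outside the unit disc, and keep the strands stationary for a short time. Now scale the braid by a small $\varepsilon$. The contactomorphism $(r,\theta,t)\mapsto(\varepsilon r,\theta,\varepsilon^2t)$ provides a copy of $Q$ in which the insertion is one of the moves. □

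*Markov stabilization.* Let $e$ be an arc from $*$ to a branch point of $x$, with monodromy $\tau$. The component of $q_x^{-1}(e)$ through the ramification point is a proper arc $a(e)\subset F_x$. Append a new point labelled $\tau$, and extend $e$ to a Dehn interval $s$ ending there.

Then $((x,\tau),\beta h_s)$ is a positive Markov stabilization of $(x,\beta)$, so the two closures are transversely isotopic [3]. The page acquires a band, and $c(s)$ is the union of its core with $a(e)$. Thus the open book undergoes the positive Hopf stabilization along $a(e)$, as in [2, 21].

## 6. The main theorem

Fix $d\geq4$. For labelled transverse links of degree $d$, write $L\sim L'$ if they are related by transverse isotopy and the moves $C$ and $N$ after one stabilization. We identify labelled braids with their closures.

Open books $B=(F,\varphi)$ are taken up to equivalence. We write $b(B)$ for the number of components of $\partial F$, and $B_a$ for the positive Hopf stabilization along an arc $a$. The arc is *merging* if its ends lie on different boundary components, and *splitting* otherwise.

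If $\partial F_x$ is disconnected, then by transitivity some label of $x$ joins two cycles of $\omega_x$. So $x$ has an arc $e$ with $a(e)$ merging.

LEMMA 7. *If $\beta,\beta'\in L_x$ and $\lambda(\beta)=\lambda(\beta')$, then $(x,\beta)\sim(x,\beta')$.*

*Proof.* Perform the same Markov stabilizations on both braids, choosing a merging arc whenever the boundary is disconnected. Eventually we reach a labelling $x_1$ whose surface has connected boundary and genus greater than $d$.

Add a trivial sheet with label $(0\,1)$, and make two more Markov stabilizations at the last point. We get $(y,\beta w)$ and $(y,\beta'w)$, where $w\in L_y$ and $y$ is related to $x_1$ as in Theorem B. That theorem gives $\beta^{-1}\beta'\in K_{x_1}\subset R_y$. Since $R_y$ is normal in $L_y$, Proposition 6 applies. □

LEMMA 8. *Let $x$ be connected of degree $d$, and let $a\subset F_x$ be a proper arc. Suppose that $\partial F_x$ is connected, or that it has two components and $a$ is merging. Then $a$ is isotopic to $a(e)$ for some $e$, its ends being allowed to slide along the boundary.*

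*Proof.* Put $F=F_x$, and let $F'$ be $F$ cut along $a$. We first construct a covering $q$ of $D$ by $F$ for which $a$ has the required form.

If $\partial F$ is connected, then $F'$ has two boundary circles. Choose a simple covering $F'\to D$ with boundary degrees $2$ and $d-2$. This exists whether or not $F'$ is connected, because both numbers are at least two. Append a branch point joining the two cycles.

If $\partial F$ has two components, choose a $d$-fold simple covering $F'\to D$. Append a branch point that splits the $d$-cycle according to the boundary degrees of $x$.

In both cases the new point restores the band with cocore $a$, which gives $q$. After an isotopy, $q$ agrees with $q_x$ on $\partial F$. By Proposition 1(a), the two coverings differ by a braid, whose lift is a diffeomorphism of $F$ fixing the boundary. By Proposition 1(b), we can correct the braid so that this lift is isotopic to the identity. The braid then carries the last arc of $q$ to the required arc $e$. □

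PROPOSITION 9. *One can assign to every open book $B$ a $\sim$-class $[B]$ in such a way that $[B_a]=[B]$ for every arc $a$, and every labelled braid of degree $d$ belongs to the class of its open book.*

*Proof.* By Proposition 1(b), any open book with $b\leq2$ is represented by a labelled braid of degree $d$.

Suppose that $b(B)=1$. By Proposition 1(a), two representatives can be given the same labelling, after conjugation and renumbering the sheets. By Proposition 1(b), a further conjugation makes their monodromies equal. Lemma 7 shows that they lie in one class, which we call $[B]$.

Suppose that $b(B)=2$. By Lemma 8, any representative of $B$ lies in $[B_a]$ for every merging arc $a$. So this class is independent of $a$, and we call it $[B]$. Lemma 8 now also gives $[B_a]=[B]$ for every arc $a$ when $b(B)=1$.

To go further, observe that any two stabilizations commute. Let $a$ and $a'$ have distinct ends, and let $c$ and $c'$ be the corresponding curves in the surface obtained by attaching both bands. Denote by $B_{a,a'}$ the open book with this page and monodromy
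$$\varphi\,t_c\,t_{c'}=\varphi\,t_{c'}\,t_{c''},\qquad c''=t_{c'}^{-1}(c).$$
It is the stabilization of $B_a$ along $a'$. It is also the stabilization of $B_{a'}$ along an arc with the same ends as $a$.

For $b(B)\geq3$, define inductively $[B]=[B_a]$, with $a$ merging. If $a$ and $a'$ join different pairs of boundary components, each is still merging after the other stabilization. Hence $[B_a]=[B_{a,a'}]=[B_{a'}]$. If they join the same pair, compare both with an arc joining another pair. So $[B]$ is well defined and is invariant under merging stabilizations.

For splitting arcs we argue by induction on $b(B)$, the case $b(B)=1$ being known. Let $a$ be splitting and $b(B)\geq2$, and choose a merging arc $a'$. It is still merging in $B_a$, so $[B_a]=[B_{a,a'}]$. Since $b(B_{a'})<b(B)$, the inductive hypothesis gives $[B_{a,a'}]=[B_{a'}]=[B]$.

Finally, a labelled braid with $b\geq2$ has a Markov stabilization along a merging arc. Induction on $b$ shows that it belongs to the class of its open book. □

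We can now prove the main result.

THEOREM A. *Let $L$ and $L'$ be labelled transverse links of degree at most $d$, where $d\geq4$. They represent contactomorphic manifolds if and only if, once stabilized to degree $d+1$, they are related by transverse isotopy and the moves $C$ and $N$.*

*Proof.* The 'if' part is contained in Proposition 6. For the converse, stabilize both links to degree $d$ and transversely isotope them to closed braids. Their open books $B$ and $B'$ support contactomorphic contact structures. By Giroux's theorem ([14]; see also [8]), they become equivalent after positive Hopf stabilizations. Proposition 9 gives $[B]=[B']$, and therefore $L\sim L'$. □

## 7. Final remarks

Theorem A uses degree five to compare 3-fold coverings, whereas degree four suffices in the topological setting [6, 22]. In our argument, four sheets are needed for the lantern relation and one more for Lemma 4. We do not know whether this can be improved.

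PROBLEM 10. *Do the moves $C$ and $N$ suffice in every fixed degree $d\geq4$, without an extra sheet?*

Every fibred link in $S^3$ lifts from the axis of a labelled braid [21]. One may ask whether the closed braid can always be taken to be a trivial link (cf. [7, 21]). The dictionary of Section 5 shows that it cannot.

Let $H$ be Rudolph's Hopf invariant of fibred links. It vanishes for the unknot, is unchanged by a positive Hopf stabilization, increases by one under a negative one, and takes every integer value [23].

PROPOSITION 11. *If a fibred link $K\subset S^3$ lifts from the axis of a labelled braid whose closure is a trivial link, then $H(K)\geq0$.*

*Proof.* Let the braid have $n$ strands and exponent sum $\epsilon$, and let its closure have $c$ components. Markov moves relate it to the trivial braid on $c$ strands. The latter has identity monodromy and represents $S^3$, so its page is a disc. Each Markov stabilization induces a Hopf stabilization of the same sign. Hence $H(K)=(n-\epsilon-c)/2$, which is non-negative by Bennequin's inequality [3]. □
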